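\documentclass[preprint,amsmath,amssymb,pra]{revtex4}
\newcommand{\I}{{\rm i}}
\newcommand{\um}{{\bf 1}}
\newcommand{\Ec}{{\cal E}}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\mt}{\mathop{\rm mt}\nolimits}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Multi-Channel Inverse Scattering on the Line:
The Potential Matrix from the Elastic Reflection Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential of finite support that couples $N$ channels on the line is
known to be determined by its full reflection matrix. We prove that, when
the thresholds are distinct, one element of this matrix is generically
enough. For almost every potential on a given interval, in the sense of
both Baire category and Gaussian measure, the reflection coefficient of the
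lowest channel determines the thresholds and all $N(N+1)/2$ elements of the
potential, up to the unobservable signs of the channels. The coefficient is
needed only on an arbitrarily short energy interval, which may lie below
the first inelastic threshold. No closed-channel amplitudes or bound state
data enter. Explicit pairs of smooth coupled potentials show that
exceptional cases exist. We also prove that a single column of the
reflection matrix determines the potential whenever the integral of the
potential is an irreducible matrix. This second result allows bound states
embedded in the continuum.
\end{abstract}

\maketitle

\section{Introduction}

Inverse scattering for $N$ coupled channels on the line goes back to Wadati
and Kamijo \cite{Wadati}, who treated equal thresholds. Braun, Sofianos and
Leeb \cite{BSL} derived a Marchenko equation that includes different
thresholds together with bound states below the continuum. They concluded
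that a potential of finite support is fixed by its reflection matrix alone.
Uniqueness from the full matrix also follows from the matrix
Borg--Marchenko theorem of Gesztesy and Simon \cite{GS}. For equal
thresholds the theory has since been developed in detail on the line
\cite{Bondarenko} and on the half line \cite{AW,XuYang}. For different
thresholds, the direct problem on the line is studied in
Ref.~\cite{Kazinski}, and supersymmetric inversion of the radial problem is
reviewed in Ref.~\cite{Baye}.

These inversion results start from a matrix of data, with as many
independent elements as the unknown potential. This is a heavy demand. One
has to prepare a beam in every channel and detect the outcome in every
channel, and the Marchenko kernel also contains amplitudes of channels that
are closed. The authors of Ref.~\cite{BSL} single out the last point as a
severe obstacle. For the radial problem Khokhlov \cite{Khokhlov} has
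recently shown how closed-channel amplitudes near a threshold can be
inferred from the open ones, but the full matrix is still required above
the thresholds.

Here we show that most of these data are redundant. Our main result
(Theorems \ref{th:main} and \ref{th:generic}) is that the single function
$R_{11}$, the elastic reflection coefficient of the lowest channel,
determines a generic potential matrix on a given interval. It may be given
at energies where all other channels are closed. The reason is that
$R_{11}$ continues to a Riemann surface with $2^N$ sheets, and the other
sheets carry information about the other channels. We further show (Theorem
\ref{th:column}) that one column of the reflection matrix suffices under a
condition that can be read off the potential. To our knowledge neither
statement has been obtained before.

Several ingredients are known. The relations between the sheets are of the
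type found by Le Couteur and Newton \cite{LeCouteur,Newton}; see also
Ref.~\cite{Motovilov}. Recovering a Jost function from the poles of
scattering data is the basic step in scalar inverse resonance problems
\cite{Zworski,Korotyaev}. The closest precedent is the work of Christiansen
\cite{Christiansen}, who used the additional sheets of a scalar steplike
potential to obtain uniqueness from resonances. Our genericity proof uses a
controllability argument familiar from Franks' lemma for geodesic flows
\cite{Contreras,Lazrag}. The new step is to reduce the information missing
from $R_{11}$ to one $2\times2$ matrix function for each further channel,
and to prove that this function is constant.

Section II sets up the direct problem and proves the uniqueness theorems.
Section III gives examples, among them different potentials with the same
elastic data, and Sect.~IV contains the conclusions. Two analytic lemmas
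are proved in Appendix \ref{app:A}, and genericity in Appendix \ref{app:B}.

\section{Formalism}

\subsection{The direct problem}

We consider
\begin{equation}
 -\psi''+\bigl(V(x)+\Ec\bigr)\psi=\lambda\psi ,\qquad
 \Ec=\diag(\epsilon_1,\dots,\epsilon_N),
\label{schr}
\end{equation}
with $N\ge2$ and $0=\epsilon_1<\epsilon_2<\dots<\epsilon_N$. The potential
belongs to the Banach space $X_L$ of integrable real symmetric $N\times N$
matrix functions that vanish outside $[0,L]$. The channel momenta lie on
\[
 \Gamma=\{k\in\mathbb C^N:\ k_j^2+\epsilon_j=\lambda
 \mbox{ for all } j\},\qquad \lambda=k_1^2 .
\]
This is a smooth connected Riemann surface, because a loop around
$\lambda=\epsilon_j$ reverses $k_j$ and no other momentum. Physical
energies correspond to $k_j>0$ in open channels and $-\I k_j>0$ in closed
ones. For $J\subset\{1,\dots,N\}$, let $\tau_J$ reverse the $k_j$ with
$j\in J$, and write $f^{[J]}=f\circ\tau_J$. We denote by ${\cal O}$ the
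algebra of holomorphic functions on $\Gamma$ that obey a bound
$|f|\le Ce^{C|k_1|}$.

Each channel has a left port at $x_l=0$ and a right port at $x_r=L$.
Outside the potential,
\begin{equation}
 \psi_j(x)=\begin{cases}
 a_{jl}\,e^{\I k_jx}+b_{jl}\,e^{-\I k_jx}, & x\le0,\\
 a_{jr}\,e^{-\I k_j(x-L)}+b_{jr}\,e^{\I k_j(x-L)}, & x\ge L .
 \end{cases}
\label{ab}
\end{equation}
The scattering matrix is defined by $b=Sa$. It consists of the blocks
\[
 S_{ij}=\begin{pmatrix}S_{ij}^{ll}&S_{ij}^{lr}\\
 S_{ij}^{rl}&S_{ij}^{rr}\end{pmatrix}
 =\begin{pmatrix}R_{ij}&T'_{ij}\\ T_{ij}&R'_{ij}\end{pmatrix},
\]
where $R$ and $T$ are the reflection and transmission matrices for
incidence from the left. For sets of channels $I,J$, the matrix $S_{IJ}$ is
formed from the blocks with $i\in I$, $j\in J$. An empty determinant
equals $1$.

Let $c=(\psi(0),\psi'(0))$, and let $\Phi(\lambda)$ be the transfer matrix,
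which maps $c$ to $(\psi(L),\psi'(L))$. It is symplectic and entire in
$\lambda$, with elements in ${\cal O}$. Write the $2N$ values of $\psi$ at
the ports as $Pc$ and the $2N$ outward derivatives as $Qc$. The nonconstant
elements of $P$ and $Q$ are elements of $\Phi$, and $P^TQ$ is symmetric by
Green's identity. Put $K=\diag(k_1,\dots,k_N)$, and let $\hat K$ be the
diagonal matrix with $k_j$ at both ports of channel $j$. Then $Pc=a+b$ and
$Qc=\I\hat K(b-a)$, so that $(\I\hat KP-Q)c=2\I\hat Ka$. It follows that
\begin{equation}
 S=2\I G\hat K-\um,\qquad G=P(\I\hat KP-Q)^{-1}=G^T .
\label{SG}
\end{equation}
The Jost determinant $D=\det(\I\hat KP-Q)$ and the elements of $DG$ belong
to ${\cal O}$. The zeros of $D$ are the bound states and resonances. Thus
$S$ is meromorphic on $\Gamma$, and
\begin{equation}
 k_jS_{ji}=k_iS_{ij}^T .
\label{sym}
\end{equation}

The map $\tau_J$ leaves Eq.~(\ref{schr}) unchanged and interchanges $a$ and
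$b$ in the channels of $J$. Solving $b=Sa$ for the new outgoing amplitudes
gives, for $i,j\notin J$,
\begin{equation}
\begin{aligned}
 S_{ij}^{[J]}&=S_{ij}-S_{iJ}S_{JJ}^{-1}S_{Jj}, &\qquad
 S_{JJ}^{[J]}&=S_{JJ}^{-1},\\
 S_{iJ}^{[J]}&=S_{iJ}S_{JJ}^{-1}, &\qquad
 S_{Jj}^{[J]}&=-S_{JJ}^{-1}S_{Jj}.
\end{aligned}
\label{flip}
\end{equation}
The same sign change in the definition of $D$ gives
\begin{equation}
 D^{[J]}=D\det(\um-2\I\hat K_{JJ}G_{JJ})=D\det S_{JJ}.
\label{LCN}
\end{equation}

Two regions at infinity will be used. The \emph{real ends} are the $2^N$
rays in $\Gamma$ on which $\lambda\to+\infty$. The \emph{half plane} $\Pi$
is given by $k_j=k_1(1-\epsilon_j/k_1^2)^{1/2}$ and ${\rm Im}\,k_1>c_0$,
with $c_0$ sufficiently large. We put $\eta={\rm Im}\,k_1$ and
\[
 m_{ij}=\int_0^LV_{ij}(x)\,dx .
\]
A tilde will always refer to a second potential.

\begin{lemma}\label{le:born}
Let $V,\wt V\in X_L$, with the same thresholds.

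(a) On $\Pi$ the matrix $S$ is holomorphic and bounded,
$T,T'=O(e^{-\eta L})$, and $\wt D/D$ is bounded.

(b) On every real end $\wt D/D\to1$ and $T_{jj}=e^{\I k_jL}+o(1)$. For
$i\ne j$,
\begin{equation}
 2\I k_iS_{ij}=m_{ij}\Omega+o(1),\qquad
 \Omega=\begin{cases}
 e^{\I k_iL}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),
   & k_ik_j>0,\\
 \um, & k_ik_j<0 .
 \end{cases}
\label{ends}
\end{equation}

(c) If $V$ is continuous on $[0,L]$, then $-4y^2R\to V(0)$ and
$-4y^2R'\to V(L)$ in $\Pi$ as $k_1=\I y\to\I\infty$.
\end{lemma}

For a bounded holomorphic function $f\not\equiv0$ on $\Pi$, the
\emph{mean type} is
\[
 \mt f=\limsup_{y\to\infty}\,y^{-1}\log|f(k_1=\I y)| .
\]
By the canonical factorization in a half plane it is finite and
nonpositive, and $\mt(f_1f_2)=\mt f_1+\mt f_2$ \cite{deBranges}. We call
$f$ \emph{slow} if it is bounded and holomorphic on $\Pi$, not identically
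zero, and $\mt f=0$. Products of slow functions are slow. We need the
following form of Liouville's theorem.

\begin{lemma}\label{le:liou}
Let $f$ be holomorphic on $\Gamma$ and a quotient of two elements of
${\cal O}$. Suppose that $f$ tends to the same number on all real ends, and
that for every $J$ there is a slow function $\beta_J$ for which
$\beta_Jf^{[J]}$ is bounded on $\Pi$. Then $f$ is constant.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:A}.

Finally we recall why the full matrix $R$ determines $V$. The matrix
Borg--Marchenko theorem \cite[Theorem 3.1]{GS} implies that two locally
integrable Hermitian matrix potentials on $[0,\infty)$ agree almost
everywhere if their Weyl matrices agree for large $|\lambda|$ on a ray
$\arg\lambda=\pi-\varepsilon$, $0<\varepsilon<\pi/2$. The Weyl matrix is
$\Psi'(0)\Psi(0)^{-1}$, where $\Psi$ is a full-rank matrix solution that is
square integrable at $+\infty$. For the potential $V+\Ec$ it equals
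$\I K(\um-R)(\um+R)^{-1}$ on $\Pi$. Hence
\begin{equation}
 \wt R\equiv R\quad\Longrightarrow\quad \wt V=V .
\label{BM}
\end{equation}

\subsection{Inversion from the Elastic Reflection Coefficient}

If $\Sigma=\diag(1,\pm1,\dots,\pm1)$, the potentials $V$ and
$\Sigma V\Sigma$ have the same $R_{11}$. They differ only by a convention
for the signs of the channel states. We shall show that this is generically
the only ambiguity. Put
\[
 g=G_{11}^{ll}=\frac{1+R_{11}}{2\I k_1}.
\]
We call $V\in X_L$ \emph{regular} if it has the following four properties.
\begin{itemize}
\item[(R1)] $m_{1j}\ne0$ for $j=2,\dots,N$.
\item[(R2)] $\det S_{IJ}$ is slow whenever $|I|=|J|$.
\item[(R3)] $D$ and $Dg$ have no common zero on $\Gamma$.
\item[(R4)] For each $j\ge2$, the functions $D$ and $D^{[j]}$ have no
common zero. Moreover, at no point with $D\ne0$ is there a vector
$w\in\mathbb C^2\setminus\{0\}$ with $G_{1j}w=0$ and $w^TS_{jj}w=0$.
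\end{itemize}
By Lemma \ref{le:born}(a) and (c), condition (R2) holds if $V$ is
continuous on $[0,L]$ and no minor of $V(0)$ or $V(L)$ vanishes. Indeed,
$(4y^2)^{2|I|}\det S_{IJ}$ then tends to
$\det V_{IJ}(0)\det V_{IJ}(L)\neq0$. Condition (R3) says that every bound
state and resonance appears as a pole of $g$ with its full multiplicity.
Conditions (R3) and (R4) forbid coincidences in which two complex equations
hold at one point of the curve $\Gamma$.

\begin{theorem}\label{th:main}
Let $V\in X_L$ be a regular $N$-channel potential. Consider any second
system with $\wt N\le N$ channels, thresholds
$0=\wt\epsilon_1<\dots<\wt\epsilon_{\wt N}$, and a real symmetric
integrable potential $\wt V$ that vanishes outside $[0,L]$. Suppose that
$\wt R_{11}=R_{11}$ on some open interval of positive physical energies.
Then $\wt N=N$, the thresholds agree, and
\[
 \wt V=\Sigma V\Sigma\qquad\mbox{for some }\
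 \Sigma=\diag(1,\pm1,\dots,\pm1).
\]
\end{theorem}

The second potential need not be regular, and the energy interval may be
any part of $(0,\epsilon_2)$.

\begin{theorem}\label{th:generic}
For every $N$, $L$ and choice of distinct thresholds, the regular
potentials form a dense $G_\delta$ subset of $X_L$. They have probability
one for every nondegenerate Gaussian measure on the space of continuous
real symmetric matrix functions on $[0,L]$.
\end{theorem}

Here nondegenerate means that every nonzero continuous linear functional
has positive variance. Theorem \ref{th:generic} is proved in Appendix
\ref{app:B}.

\subsection{Determination of the Scattering Matrix}

We now prove Theorem \ref{th:main}, by recovering successively larger parts
of $S$.

\emph{Step 1: the thresholds.} The functions $R_{11}$ and $\wt R_{11}$ are
meromorphic on the connected surface built from the union of the two sets
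of thresholds, so they agree on all of it. Suppose that some $\epsilon_j$
is not a threshold of the second system. Then $R_{11}^{[j]}=R_{11}$. By
Eqs.~(\ref{sym}) and (\ref{flip}),
\begin{equation}
 S_{11}-S_{11}^{[j]}=\frac{k_1}{k_j}\,S_{1j}S_{jj}^{-1}S_{1j}^T ,
 \qquad j\ge2.
\label{jump}
\end{equation}
The $ll$ element of $S_{1j}(\adj S_{jj})S_{1j}^T$ therefore vanishes, where
$\adj$ denotes the adjugate. By Lemma \ref{le:born}(a) this gives
$R_{1j}^2R'_{jj}=O(e^{-\eta L})$ on $\Pi$, and hence
\[
 (\det S_{1j})^2\det S_{jj}
 =R_{1j}^2\,(R'_{1j})^2R_{jj}R'_{jj}+O(e^{-\eta L})=O(e^{-\eta L}).
\]
This contradicts (R2). So every $\epsilon_j$ is a threshold of the second
system. Since $\wt N\le N$, the two sets of thresholds coincide. From now
on both systems are defined on $\Gamma$, and $\wt g=g$.

\emph{Step 2: the Jost determinant.} The function
\[
 u=\frac{\wt D}{D}=\frac{\wt D\,\wt g}{Dg}
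\]
is holomorphic on $\Gamma$ by (R3). It tends to $1$ on all real ends. By
Eq.~(\ref{LCN}),
\[
 u^{[J]}\det S_{JJ}=u\det\wt S_{JJ},
\]
and the right-hand side is bounded on $\Pi$. Condition (R2) and Lemma
\ref{le:liou} give $u=1$. Consequently
\begin{equation}
 \wt D=D,\qquad \det\wt S_{JJ}=\det S_{JJ}\quad\mbox{for all }J .
\label{dets}
\end{equation}

\emph{Step 3: the elastic block.} The matrix $S_{11}$ is symmetric, and
$S_{11}^{[1]}=S_{11}^{-1}$. Therefore
\[
 R'_{11}=R_{11}^{[1]}\det S_{11},\qquad
 T_{11}^2=R_{11}R'_{11}-\det S_{11}.
\]
It follows that $\wt R'_{11}=R'_{11}$ and $\wt T_{11}=\pm T_{11}$, with one
sign on all of $\Gamma$. The sign is positive by Lemma \ref{le:born}(b).
Thus $\wt S_{11}=S_{11}$.

\emph{Step 4: the remaining freedom in channel $j$.} Fix $j\ge2$. Since
$\det S_{1j}\not\equiv0$, we can define the meromorphic $2\times2$ matrix
\[
 h=S_{1j}^{-1}\wt S_{1j}=G_{1j}^{-1}\wt G_{1j}.
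\]
The left-hand side of Eq.~(\ref{jump}) is the same for the two systems, so
$h\wt S_{jj}^{-1}h^T=S_{jj}^{-1}$. Taking determinants and using
Eq.~(\ref{dets}), we obtain
\begin{equation}
 (\det h)^2=1,\qquad \wt G_{1j}=G_{1j}h,\qquad \wt S_{jj}=h^TS_{jj}h .
\label{gauge}
\end{equation}
The relations $S_{1j}^{[1]}=-S_{11}^{-1}S_{1j}$ and
$S_{1j}^{[j]}=S_{1j}S_{jj}^{-1}$ of Eq.~(\ref{flip}) then give
\begin{equation}
 h^{[1]}=h,\qquad h^{[j]}=S_{jj}h\wt S_{jj}^{-1}=(h^T)^{-1}.
\label{hflip}
\end{equation}
As $\det h=\pm1$, the elements of $h^{[j]}$ are those of $h$, up to order
and signs.

\emph{Step 5: $h$ has no poles.} Suppose that $h$ has a pole at
$p\in\Gamma$. By Eq.~(\ref{hflip}) it also has one at $\tau_jp$. By (R4),
$D$ does not vanish at both points, so we may assume $D(p)\ne0$. Since
$\wt D=D$, the matrices $G$, $\wt G$, $S$, $\wt S$ are holomorphic at $p$.
Let $h_0\ne0$ be the leading Laurent coefficient of $h$ in a local
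coordinate. The most singular terms in Eq.~(\ref{gauge}) must vanish:
\[
 G_{1j}(p)\,h_0=0,\qquad h_0^T\,S_{jj}(p)\,h_0=0 .
\]
Any nonzero column of $h_0$ is then a vector forbidden by (R4).

\emph{Step 6: $h$ is constant.} The matrix $\Omega$ in Eq.~(\ref{ends}) is
unitary and does not depend on the potential. By (R1), therefore,
$h\to d_j\um$ on every real end, where $d_j=\wt m_{1j}/m_{1j}$ is real.

Next let $J$ contain neither $1$ nor $j$, and put
$\Delta=\det S_{JJ}=\det\wt S_{JJ}$. By Eq.~(\ref{flip}), the matrices
$\Delta S_{1j}^{[J]}$ and $\Delta\wt S_{1j}^{[J]}$ are polynomials in the
elements of $S$ and $\wt S$, so they are bounded on $\Pi$. Schur's formula
gives $\Delta\det S_{1j}^{[J]}=\det S_{J\cup\{1\},J\cup\{j\}}$. Hence
\[
 \Delta\,\det S_{J\cup\{1\},J\cup\{j\}}\;h^{[J]}
 =\adj\bigl(\Delta S_{1j}^{[J]}\bigr)\;\Delta\wt S_{1j}^{[J]}
\]
is bounded on $\Pi$. The scalar factor on the left is slow by (R2).
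Equation (\ref{hflip}) extends this bound to sets $J$ that contain $1$ or
$j$. Lemma \ref{le:liou} now applies to each element of $h$ and gives
$h=d_j\um$. By Eq.~(\ref{gauge}) we have $d_j^4=1$, so $d_j=\pm1$.

\emph{Step 7: the other blocks.} Replace $\wt V$ by $\Sigma\wt V\Sigma$,
with $\Sigma=\diag(1,d_2,\dots,d_N)$. Then $\wt S_{1j}=S_{1j}$ and
$\wt S_{jj}=S_{jj}$ for all $j$. For distinct $i,j\ge2$, Eq.~(\ref{flip})
gives
\[
 S_{ij}=S_{ii}\,S_{1i}^{-1}\bigl(S_{1j}-S_{1j}^{[i]}\bigr),
\]
and the same holds for $\wt S$. Together with Eq.~(\ref{sym}) this shows
that $\wt S=S$. The implication (\ref{BM}) completes the proof of Theorem
\ref{th:main}. \hfill$\square$

\medskip
If both systems are regular, each on its own interval $[0,L]$, no prior
bound on the number of channels or on the thickness is needed. The argument
of Step 1 then applies in both directions and shows that the thresholds
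agree. Theorem \ref{th:main} can then be used with the thicker system as
$V$. Thus two regular systems with the same $R_{11}$ differ only by channel
signs.

\subsection{Incidence in a Single Channel}

Suppose now that the beam is still prepared in one channel, but that the
reflected waves are recorded in all channels. Then (R2)--(R4) and the bound
on the thickness can be dropped. We call the matrix $(m_{ij})$
\emph{irreducible} if the graph that joins $i\ne j$ whenever $m_{ij}\ne0$
is connected.

\begin{theorem}\label{th:column}
Let $V$ and $\wt V$ be real symmetric integrable potentials of finite
support, with the same distinct thresholds, and let $\int V\,dx$ be
irreducible. Suppose that, for one index $i$, the $i$th columns of $R$ and
$\wt R$ agree on some open interval of energies above $\epsilon_N$. Then
$\wt V=V$.
\end{theorem}

\emph{Proof.} A common translation multiplies each $R_{ij}$ by a known
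factor, so we may assume $V,\wt V\in X_L$. The given columns agree on all
of $\Gamma$. It suffices to show that agreement of column $i$ implies
agreement of column $j$ when $m_{ij}\ne0$. Irreducibility then gives
$\wt R=R$, and (\ref{BM}) applies.

Take $\lambda$ large and all momenta positive. Let $\psi(k,x)$ be the
solution with a unit incoming wave at the port $(i,l)$ and no other
incoming wave. The four vector functions
\[
 \psi^{(1)}=\psi,\qquad \psi^{(2)}=\psi^{[j]},\qquad
 \psi^{(3)}=\psi^{[i]},\qquad \psi^{(4)}=\psi^{[i,j]}
\]
solve Eq.~(\ref{schr}) at the same energy. On $x\le0$ they are determined
by column $i$, and so are their constant Wronskians
\[
 \omega_{\mu\nu}=\frac{\I}{2}\Bigl(\psi^{(\mu)T}\,\partial_x\psi^{(\nu)}
 -\partial_x\psi^{(\mu)T}\,\psi^{(\nu)}\Bigr).
\]
Let $s_\mu$ and $t_\mu$ be the $i$th and $j$th components of
$\psi^{(\mu)}(L)$. They are the values of $T_{ii}$ and $T_{ji}$ at the four
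points of $\Gamma$. We evaluate the Wronskians at $x=L$, where channels
other than $i$ and $j$ do not contribute. With $\xi=k_jt_1t_4$ and
$\zeta=k_jt_2t_3$ the result is
\begin{align*}
 \omega_{12}&=k_jt_1t_2,& \omega_{13}&=k_is_1s_3,&
 \omega_{14}&=k_is_1s_4+\xi,\\
 \omega_{34}&=k_jt_3t_4,& \omega_{24}&=k_is_2s_4,&
 \omega_{23}&=k_is_2s_3-\zeta .
\end{align*}
Thus $\xi\zeta=\omega_{12}\omega_{34}$ and
$(\omega_{14}-\xi)(\omega_{23}+\zeta)=\omega_{13}\omega_{24}$. It follows
that $\omega_{23}\xi$ and $-\omega_{14}\zeta$ are the two roots of
\begin{equation}
 z^2-(\omega_{14}\omega_{23}-\omega_{12}\omega_{34}
 -\omega_{13}\omega_{24})\,z
 -\omega_{12}\omega_{34}\omega_{14}\omega_{23}=0 .
\label{quad}
\end{equation}
By Lemma \ref{le:born}(b), as $\lambda\to\infty$,
\[
 |s_\mu|\to1,\qquad 2k_1|t_1|,\ 2k_1|t_4|\to|m_{ij}|,\qquad
 k_1t_2,\ k_1t_3\to0 .
\]
Hence $|\omega_{23}\xi|\to m_{ij}^2/4>0$, whereas $\omega_{14}\zeta\to0$.
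The second potential leads to the same equation (\ref{quad}), and
$\omega_{14}\wt\zeta\to0$ holds for it as well. Therefore $\wt\xi=\xi$ for
large $\lambda$.

Now form the solution
\begin{equation}
 \chi=-\xi\,\omega_{13}\,\psi^{(2)}
 -\omega_{12}(\omega_{14}-\xi)\,\psi^{(3)}
 +\omega_{12}\omega_{13}\,\psi^{(4)} .
\label{chi}
\end{equation}
Its incoming amplitudes at the ports $(i,r)$ and $(j,r)$ are
\[
 \omega_{12}\,(-k_is_1s_4s_3+k_is_1s_3s_4)=0,\qquad
 \omega_{13}\,(-k_jt_1t_4t_2+k_jt_1t_2t_4)=0 .
\]
It has no incoming wave in channels other than $i$ and $j$. Its incoming
amplitude at $(j,l)$ is
\[
 k_jt_1\omega_{13}\bigl(t_2R_{ji}^{[i,j]}-t_4R_{ji}^{[j]}\bigr).
\]
This is nonzero for large $\lambda$, because by Eq.~(\ref{ends}) the
bracket has modulus $m_{ij}^2/(4k_1^2)+o(k_1^{-2})$. Subtracting a multiple
of $\psi^{(1)}$ removes the incoming wave at $(i,l)$. After normalization
we obtain the solution for incidence at $(j,l)$, whose form on $x\le0$
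gives column $j$ of $R$. Every operation used only quantities common to the
two potentials. So the $j$th columns agree for large $\lambda$, and hence
on $\Gamma$. \hfill$\square$

\medskip
The proof is constructive. Once the given column has been continued to
$\Gamma$, each further column follows from one quadratic equation and
linear operations.

\section{Examples}

We first give potentials covered by the theorems. Take any continuous
profile on $[0,L]$. To its elements $V_{ij}$, $i\le j$, add independent
Brownian paths with Gaussian initial values and arbitrarily small positive
variance. By Theorems \ref{th:main} and \ref{th:generic}, the resulting
potential is almost surely determined in $X_L$, up to signs, by $R_{11}$
below the first inelastic threshold.

Theorem \ref{th:column} needs no perturbation. It applies to every
two-channel potential of finite support with $\int V_{12}\,dx\ne0$. It also
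applies to chains in which only neighboring channels are coupled and no
coupling has zero integral, although most channels are then not directly
coupled to the entrance channel. It makes no assumption on the spectrum, so
it covers the embedded bound states that are excluded in Ref.~\cite{BSL}.

Next we show that regularity cannot simply be omitted from Theorem
\ref{th:main}, even for smooth potentials in which no channel decouples. We
use a double commutation transformation \cite{GT}; related multi-channel
transformations are described in Ref.~\cite{Baye}. Let $n(x)$ be a smooth
real unit vector that equals the basis vector $e_N$ outside $(0,L)$ and has
no identically vanishing component. For real $\kappa\ne0$ define
\begin{equation}
\begin{split}
 V_\kappa+\Ec={}&(\epsilon_N+|n'|^2)\,nn^T+n''n^T+n(n'')^T
 +2\kappa\,(nn^T)'\\
 &+(\um-nn^T)\,\Ec\,(\um-nn^T).
\end{split}
\label{Vkappa}
\end{equation}
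Then $V_\kappa$ is smooth and belongs to $X_L$. From $n^Tn'=0$ and
$n^Tn''=-|n'|^2$ we get $(V_\kappa+\Ec)n=\epsilon_Nn+n''+2\kappa n'$. Hence
$\phi=e^{\kappa x}n$ solves Eq.~(\ref{schr}) at
$\lambda_0=\epsilon_N-\kappa^2$. No group of channels can decouple from
channel $N$, since the corresponding components of $\phi$ vanish for $x<0$
and would then vanish everywhere.

In the same way $\wt\phi=2\kappa e^{-\kappa x}n$ is a solution for
$V_{-\kappa}$ at $\lambda_0$, and
$V_{-\kappa}=V_\kappa-2(\wt\phi\phi^T)'$. Given a solution $\psi$ for
$V_\kappa$ at $\lambda\ne\lambda_0$, put
\[
 \wt\psi=\psi-\rho\,\wt\phi,\qquad
 \rho=\frac{(\phi')^T\psi-\phi^T\psi'}{\lambda-\lambda_0}.
\]
Then $\rho'=\phi^T\psi$ and
$\rho''=2(\phi')^T\psi-(\lambda-\lambda_0)\rho$, so
\[
 \wt\psi''=\psi''-2(\wt\phi\phi^T)'\psi-\rho\,\wt\phi''
 +(\lambda-\lambda_0)\rho\,\wt\phi=(V_{-\kappa}+\Ec-\lambda)\wt\psi .
\]
Outside $[0,L]$ this map leaves the first $N-1$ components unchanged. In
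the last component it multiplies $e^{\pm\I k_Nx}$ by $\gamma^{\pm1}$, where
$\gamma=(k_N+\I\kappa)/(k_N-\I\kappa)$. Therefore $V_\kappa$ and
$V_{-\kappa}$ have the same blocks $S_{ij}$ for all $i,j<N$, and in
particular the same $R_{11}$. They are not related by channel signs,
because
\[
 (V_\kappa-V_{-\kappa})_{11}=4\kappa\,(n_1^2)'\not\equiv0 .
\]
For this pair $\wt S_{1N}=S_{1N}\diag(\gamma^{-1},\gamma)$. The last factor
has poles of the kind that Step 5 excludes.

Two other hypotheses of Theorem \ref{th:main} are also needed. If
$\epsilon_2=\epsilon_3$, any constant rotation of these two channels
preserves $R_{11}$. If $\wt N>N$ were allowed, one could append uncoupled
channels.

\section{Conclusions}

With distinct thresholds, the reflection matrix of a potential of finite
support is highly redundant. One column determines the potential whenever
its integral is irreducible. For almost every potential on a given
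interval, one element determines it up to channel signs, however large $N$
is. In the latter case the uniqueness statement of Ref.~\cite{BSL} holds
with a single scalar function, given at energies where only one channel is
open. This function also fixes the closed-channel amplitudes and bound
state data that enter the Marchenko equation, up to the same signs.

The results have limits. They concern exact data, including the phase, and
rest on analytic continuation. We give no stability estimate and no
numerical procedure. Conditions (R3) and (R4) are proved to hold almost
always, but we have not verified them for a particular profile in closed
form. Finally, Theorem \ref{th:main} does not exclude a thicker, nonregular
potential with the same $R_{11}$. Whether such partners exist for a generic
$V$ is left open.

\appendix
\section{Asymptotics and the Liouville Lemma}
\label{app:A}

\emph{Proof of Lemma \ref{le:born}.} On $[0,L]$, the solution for incidence
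at the port $(j,\beta)$ satisfies
\[
 \psi(x)=e^{\I k_j|x-x_\beta|}e_j
 +\int_0^L(2\I K)^{-1}e^{\I K|x-x'|}V(x')\psi(x')\,dx' .
\]
On $\Pi$ and on the real ends we have $\eta\ge0$ and
$|e^{\I k_is}|\le Ce^{-\eta s}$ for $0\le s\le L$ and all $i$. By the
triangle inequality, the integral operator is $O(|k_1|^{-1})$ in the norm
$\sup_xe^{\eta|x-x_\beta|}|\psi(x)|$. For large $|k_1|$ the homogeneous
equation thus has only the zero solution, which means that $D\ne0$. One
iteration gives
\begin{equation}
\begin{split}
 S_{ij}^{\alpha\beta}={}&\delta_{ij}(1-\delta_{\alpha\beta})e^{\I k_jL}
 +\frac1{2\I k_i}\int_0^L
 e^{\I k_i|x-x_\alpha|+\I k_j|x-x_\beta|}\,V_{ij}(x)\,dx\\
 &+O\Bigl(|k_1|^{-2}\int_0^L
 e^{-\eta(|x-x_\alpha|+|x-x_\beta|)}\,\|V(x)\|\,dx\Bigr).
\end{split}
\label{born}
\end{equation}
This gives the bounds on $S$, $T$ and $T'$ in (a), and also (c). On a real
end one of $k_i\pm k_j$ tends to zero and the other to infinity, so
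Eq.~(\ref{ends}) follows from the Riemann--Lebesgue lemma. Equation
(\ref{born}) also shows that $e^{-\I KL}T=\um+O(|k_1|^{-1})$ in both
regions.

It remains to treat $\wt D/D$. The map $c\mapsto(a_l,a_r)$ has determinant
$D$ times a factor independent of $V$. The map $(a_l,a_r)\mapsto(b_r,a_r)$
has determinant $\det T$. The determinant of their composition does not
depend on $V$, because $\det\Phi=1$. Therefore
$\wt D/D=\det T/\det\wt T=1+O(|k_1|^{-1})$ in both regions.
\hfill$\square$

\medskip
\emph{Proof of Lemma \ref{le:liou}.} After subtracting a constant we may
assume that $f\to0$ on the real ends. Let $F$ be an elementary symmetric
polynomial of positive degree in the $2^N$ functions $f^{[J]}$. It is
invariant under all $\tau_J$, so it is an entire function of $\lambda$, and
thus an even entire function of $k_1$. It tends to zero as
$k_1\to\pm\infty$.

Write $f=f_1/f_2$ with $f_1,f_2\in{\cal O}$. Both $\prod_Jf_2^{[J]}$ and
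$F\prod_Jf_2^{[J]}$ are invariant elements of ${\cal O}$, hence entire
functions of exponential type in $k_1$. An entire quotient of such
functions is again of exponential type \cite{Levin}, so $F$ is of
exponential type.

Let $\sigma=\limsup_{y\to\infty}y^{-1}\log|F(\I y)|$, and suppose that
$\sigma>0$. By the Phragm\'en--Lindel\"of principle, $Fe^{\I\sigma k_1}$ is
bounded in the upper half plane, so it is slow. The product
$\beta=\prod_J\beta_J$ is slow as well, which gives
$\mt(\beta Fe^{\I\sigma k_1})=0$. But $\beta F$ is bounded on $\Pi$, so
this mean type is at most $-\sigma$, a contradiction.

Hence $\sigma\le0$, and $F$ is bounded in the upper half plane. Being even,
it is bounded everywhere, and so $F=0$. Since all these symmetric
polynomials vanish, $f=0$. \hfill$\square$

\section{Genericity of Regular Potentials}
\label{app:B}

We prove Theorem \ref{th:generic}. Let $Y$ be the space of continuous real
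symmetric matrix functions on $[0,L]$, and let $\mu$ be a nondegenerate
Gaussian measure on $Y$. We use the standard facts \cite{Bogachev} that
$\mu$ has full support, that its Cameron--Martin space $H$ is dense in $Y$,
and that translations by elements of $H$ preserve $\mu$-null sets.

Let $Y_0\subset Y$ be the open set on which (R1) holds, no minor of $V(0)$
or $V(L)$ vanishes, and $V(0)+\Ec$ has simple eigenvalues. Its complement
is the zero set of a nonzero polynomial in $V(0)$, $V(L)$ and $\int V$.
These have a joint density, so $\mu(Y_0)=1$. Conditions (R1) and (R2) hold
on $Y_0$, and it remains to treat (R3) and (R4).

\subsection{The Exceptional Transfer Matrices}

Let ${\rm Sp}$ be the group of complex symplectic $2N\times2N$ matrices. It
has dimension $d=N(2N+1)$, the same as the space of complex symmetric
$2N\times2N$ matrices. The quantities $P,Q,D,G,S$ can be regarded as
functions of $(\Phi,k)\in{\rm Sp}\times\Gamma$. Let $Z$ be the set of pairs
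at which a coincidence forbidden by (R3) or (R4) occurs. We claim that $Z$
is a finite union of locally closed analytic sets of codimension at least
two.

The range of $c\mapsto(Pc,Qc)$ is a Lagrangian subspace of
$\mathbb C^{4N}$, and it determines $\Phi$. The Lagrangian subspaces
transversal to it are dense in the Lagrangian Grassmannian. So, for given
$\Phi$, the matrix $\Theta P-Q$ is invertible for a dense open set of
complex symmetric $\Theta$. For such a $\Theta$, the matrix
$M=P(\Theta P-Q)^{-1}$ is symmetric and determines $\Phi$. The map
$\Phi\mapsto M$ is holomorphic and injective between manifolds of equal
dimension, and is therefore a local coordinate system on ${\rm Sp}$.

Let $B_1\ne B_2$ be diagonal matrices, and choose $\Theta$ so that
$C_\nu=(B_\nu-\Theta)^{-1}$ exists for $\nu=1,2$. Then
\[
 B_\nu P-Q=(B_\nu-\Theta)\,(M+C_\nu)\,(\Theta P-Q).
\]
The determinant of a general symmetric matrix is an irreducible polynomial,
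so both polynomials $\det(M+C_\nu)$ are irreducible. They are not
proportional: their leading parts agree, while their next homogeneous parts
${\rm tr}(C_\nu\adj M)$ differ. Hence the common zeros of $\det(B_1P-Q)$
and $\det(B_2P-Q)$ have codimension at least two in ${\rm Sp}$.

Now fix $k$ and take $B_1=\I\hat K$. If $B_2-B_1$ is the projector onto the
port $(1,l)$, then $\det(B_2P-Q)=D+Dg$, which covers (R3). The choice
$B_2=\I\hat K^{[j]}$ covers the first part of (R4) when $k_j\ne0$.

For the second part of (R4), use the coordinates $M=G$ on the set $D\ne0$.
If $k_j\ne0$, the equations $G_{1j}w=0$ and $w^T(2\I k_jG_{jj}-\um)w=0$ are
three independent affine conditions on $G$ for each $w$. The direction of
$w$ varies in the projective line, so the union has codimension at least
two. As $k$ varies, these sets form an analytic subset of $\{D\ne0\}$,
since the projection along the projective line is proper.

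At the finitely many points with $k_j=0$, the sets forbidden by (R4) lie in
$\{D=0\}$ or $\{\det G_{1j}=0\}$. They have positive codimension in
${\rm Sp}$, and so codimension at least two in ${\rm Sp}\times\Gamma$. This
proves the claim.

\subsection{Variation of the Potential}

Let $V\in Y_0$ and $\lambda\in\mathbb C$, and let $\Phi_x$ be the transfer
matrix from $0$ to $x$. A variation $W\in Y$ of the potential gives
\[
 \Phi^{-1}\delta\Phi=\int_0^L\Phi_x^{-1}
 \begin{pmatrix}0&0\\W(x)&0\end{pmatrix}\Phi_x\,dx .
\]
We show that these matrices span the Lie algebra of ${\rm Sp}$ over
$\mathbb C$. Otherwise some element $C\ne0$ of the Lie algebra is
orthogonal to all of them in the trace form. Write
\[
 \Phi_xC\Phi_x^{-1}=\begin{pmatrix}A_1&A_2\\A_3&-A_1^T\end{pmatrix},
\]
with $A_2$ and $A_3$ symmetric. Orthogonality means that
$\int{\rm tr}(A_2W)\,dx=0$ for all $W$, so $A_2\equiv0$. With
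$U=V+\Ec-\lambda$, differentiation in $x$ gives
\[
 A_1'=A_3-A_2U,\qquad A_2'=-A_1-A_1^T,\qquad A_3'=UA_1+A_1^TU .
\]
Thus $A_1$ is antisymmetric. Then $A_3=A_1'$ is both symmetric and
antisymmetric, so it vanishes. It follows that $A_1$ is constant and
commutes with $V(0)+\Ec$. This real symmetric matrix has simple
eigenvalues, so every matrix commuting with it is symmetric. Hence $A_1=0$
and $C=0$, a contradiction.

\subsection{Measure and Category}

Fix $(V_0,k^0)\in Y_0\times\Gamma$. By the preceding result and the density
of $H$, there are $W_1,\dots,W_d\in H$ whose variations $\delta\Phi$ form a
complex basis of the tangent space. The same is then true on a product
neighborhood ${\cal V}\times{\cal U}$ of $(V_0,k^0)$. Let ${\cal B}$ be the
set of $V\in{\cal V}$ for which $(\Phi(V,\lambda),k)\in Z$ for some
$k\in{\cal U}$. It is a Borel set, since $Z$ and ${\cal U}$ are countable
unions of compact sets.

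For any $V\in Y$, consider the holomorphic map
\[
 \mathbb C^d\times\Gamma\to{\rm Sp}\times\Gamma,\qquad
 (s,k)\mapsto\bigl(\Phi(V+s\cdot W,\lambda),k\bigr),
\]
where $s\cdot W=\sum s_\nu W_\nu$. It is locally biholomorphic at all
points with $s$ real, $V+s\cdot W\in{\cal V}$ and $k\in{\cal U}$. On the
open set where it is locally biholomorphic, the preimage of $Z$ is a
countable union of complex manifolds of dimension at most $(d+1)-2=d-1$.

By the constant rank theorem and induction on the dimension, the projection
of this preimage to $\mathbb C^d$ is contained in countably many locally
closed complex submanifolds of dimension at most $d-1$. Each of them lies
locally in the zero set of a nonzero holomorphic function, and so meets
$\mathbb R^d$ in a Lebesgue null set. Thus
$\{s\in\mathbb R^d:V+s\cdot W\in{\cal B}\}$ is null for every $V\in Y$. By
Fubini's theorem $\mu({\cal B}-s\cdot W)=0$ for almost every $s$, and hence
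$\mu({\cal B})=0$.

Countably many neighborhoods ${\cal V}\times{\cal U}$ cover
$Y_0\times\Gamma$. Therefore $\mu$-almost every potential is regular. Since
$\mu$ has full support and $Y$ is dense in $X_L$, the regular potentials
are dense in $X_L$.

Finally, (R1) is an open condition in $X_L$. The potentials that violate
(R3) or (R4) form an $F_\sigma$ set, because $Z$ is a countable union of
compact sets and $\Phi$ is continuous in $(V,\lambda)$. The function
$\det S_{IJ}$ is slow exactly when, for every integer $q\ge1$, there is a
$y>q$ such that $D\ne0$ and $|\det S_{IJ}|>e^{-y/q}$ at the point with
$k_j=\I(y^2+\epsilon_j)^{1/2}$. This is a countable intersection of open
conditions. The regular potentials thus form a $G_\delta$ set.
\hfill$\square$

\end{document}
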